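\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Stand}{Stand}
\DeclareMathOperator{\AU}{AU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
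\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Lie groups generated by modular groups]{On the Lie groups generated by modular groups\\ of standard subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modular groups and modular conjugations turn the set $\Stand(\cH)$ of standard subspaces of a Hilbert space into a dilation space. We show that finitely many modular groups generate a Lie group if and only if the corresponding subspaces lie in a set of finite topological dimension which is invariant under its own modular groups. Neither smoothness nor local compactness is assumed. We then extend Wiesbrock's reconstruction of spacetime symmetries to all Lie groups generated by a conjugacy class of Euler elements: their antiunitary representations correspond to finite configurations of standard subspaces satisfying finitely many modular relations. For the Poincar\'e group in any dimension $d\geq 3$, a configuration of $d+1$ von Neumann algebras suffices. We also characterize the ordered symmetric spaces of euclidean Jordan algebras intrinsically among the subspaces of $\Stand(\cH)$.
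\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\cH$ be a separable complex Hilbert space and let $\Stand(\cH)$ be the set of its {\it standard subspaces}, the closed real subspaces $V$ for which the sum $V+iV$ is direct and dense. The modular operator $\Delta_V$ and the modular conjugation $J_V$ combine to a homomorphism
\[ \gamma_V\colon\R^\times\to\AU(\cH),\qquad \gamma_V(e^t)=\Delta_V^{-it/2\pi},\quad \gamma_V(-1)=J_V,\]
into the group of unitary and antiunitary operators. Neeb showed in \cite{Ne17} that these homomorphisms make $\Stand(\cH)$ a dilation space. Through the Brunetti--Guido--Longo (BGL) construction \cite{BGL02}, antiunitary representations of Lie groups yield finite dimensional dilation subspaces. This paper is about the opposite direction: when do modular data produce a Lie group?

The question comes from Algebraic Quantum Field Theory. A von Neumann algebra $\cM$ with a cyclic separating vector $\Omega$ has the same modular data as the standard subspace $V_\cM$ generated by the vectors $A\Omega$, $A=A^*\in\cM$. Wiesbrock proposed to recover the symmetries of a quantum field theory, and then its net of observables, from finitely many algebras in a suitable relative position. A half-sided modular inclusion generates the affine group of the line \cite{Bo92,Wi93,AZ05}. There are analogous criteria for the M\"obius group \cite{Wi93b,GLW98} and for the Lorentz and Poincar\'e groups in dimension $3$ \cite{Wi97,Wi98} and $4$ \cite{KW01}. Each rests on computations in the group at hand. A related approach \cite{BDFS00} starts from a whole family of algebras permuted by their modular conjugations, and uses the geometry of Minkowski or de Sitter space. In \cite[Problem~4.2]{Ne17}, Neeb asks how such criteria can be understood through finite dimensional dilation subspaces of $\Stand(\cH)$.

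Much has been learned since then about the case where a Lie group representation is given in advance \cite{MN21,Ne22,MN24,MNO26}. In particular, under a natural regularity condition, the generator $h$ of a modular group is central or an {\it Euler element}, which means that $\ad h\neq0$ is diagonalizable with eigenvalues in $\{-1,0,1\}$ \cite{MN24}. We are not aware of a general result which produces the Lie group. We give two such results, and together they answer Neeb's question.

In Section~\ref{sec:1} we solve a version of Hilbert's fifth problem for $\Stand(\cH)$. Finitely many modular groups generate a Lie group precisely when the subspaces lie in a finite dimensional set invariant under its own modular groups (Theorem~\ref{thm:fin}). Every finite dimensional geodesically connected dilation subspace comes from the BGL construction (Theorem~\ref{thm:bgl}). Dimension means covering dimension for the strong topology. For smooth reflection spaces, the finite dimensionality of the group of displacements is due to Loos \cite{Lo67}. Our proof rests on a theorem of Gleason and Palais \cite{GP57}. The device of embedding the group into a finite power of the space also occurs in K.~Ishikawa's work on smooth quandles.

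In Section~\ref{sec:2} we prove a Wiesbrock theorem for every Lie algebra $\g=\g_1\oplus\g_0\oplus\g_{-1}$ generated by the conjugates of an Euler element. The antiunitary representations correspond to configurations of $1+\dim\g_1+\dim\g_{-1}$ standard subspaces. These are subject to pairwise conditions of Wiesbrock's type and to finitely many identities formed with the dilation operations (Theorem~\ref{thm:pres}). The identities are modeled on the Steinberg type relations for Jordan pairs of Loos and Neher \cite{Lo95,LN19}, which are indexed by all quasi-invertible pairs. The new point is that finitely many of them suffice, and that no common domain for the generators has to be assumed.

In Section~\ref{sec:3} we treat the case where $h$ belongs to an $\mathfrak{sl}_2$-triple. Then $2+\dim\g_1$ subspaces suffice (Theorem~\ref{thm:weyl}). We deduce that wedge nets with the Bisognano--Wichmann property on $d$-dimensional Minkowski space, $d\geq3$, are equivalent to $(d+1)$-tuples of von Neumann algebras satisfying an explicit finite list of relations (Corollary~\ref{cor:poin}). We make no claim about the size of the algebras of bounded regions.

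In Section~\ref{sec:4} we turn to the order. By \cite[Thm.~3.13]{Ne17}, the ordered symmetric space of a euclidean Jordan algebra embeds into $\Stand(\cH)$. Combining Section~\ref{sec:1} with \cite{MN24,Ne22}, we obtain a converse (Theorem~\ref{thm:order}). A lifting lemma for central extensions, used in Sections~\ref{sec:1} and~\ref{sec:2}, is proved in an appendix.

\section{Finite dimensional dilation subspaces}\label{sec:1}

We first fix the topological setting, and then show that finite dimensionality alone forces a Lie group structure.

A standard subspace is determined by $\gamma_V$, and the dilations are defined by
\[ \gamma_{V\bullet_r W}=\gamma_V(r)\,\gamma_W(\cdot)\,\gamma_V(r)^{-1}\qquad (r\in\R^\times)\]
\cite[Thm.~2.3]{Ne17}. A {\it dilation subspace} is a subset closed under all operations $\bullet_r$. For $g\in\U(\cH)$ we have $\gamma_{gV}=g\gamma_Vg^{-1}$. Hence
\begin{equation}\label{eq:stab}
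gV=V\quad\Longleftrightarrow\quad g \text{ commutes with }\gamma_V(\R^\times).
\end{equation}
By a {\it geodesic} we mean a curve $c\colon\R\to\Stand(\cH)$ with $c(s)\bullet_{-1}c(t)=c(2s-t)$ for which $J_{c(t)}$ is strongly continuous. Then $T_t:=J_{c(t)}J_{c(0)}$ is a unitary one-parameter group with $c(t)=T_{t/2}c(0)$ \cite[Prop.~2.9]{Ne17}. We call it the {\it translation group} of $c$. One-parameter groups are always strongly continuous.

We identify $V$ with its real orthogonal projection and give $\Stand(\cH)$ the strong operator topology. It is then separable and metrizable, and $\U(\cH)$ acts continuously. Dimension refers to covering dimension. It is monotone, finite products and finite unions of finite dimensional spaces are finite dimensional, and a countable union of closed subsets of dimension $\leq k$ has dimension $\leq k$ \cite{En78}. In particular, a continuous injective image of a second countable $k$-manifold has dimension~$k$.

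\subsection{A criterion for Lie groups}

\begin{definition}
A {\it Lie subgroup} of $\U(\cH)$ is a subgroup carrying the structure of a connected finite dimensional Lie group for which the inclusion is strongly continuous.
\end{definition}

If $U$ is a unitary representation of a connected Lie group $L$, then $U(L)\cong L/\ker U$ is a Lie subgroup.

\begin{lemma}\label{lem:cg}
Let $\Gamma$ be a Lie subgroup and $U$ a unitary representation of a connected Lie group $L$ with $U(L)\subseteq\Gamma$. Then $U\colon L\to\Gamma$ is smooth.
\end{lemma}

\begin{proof}
The graph of $U$ is closed in $L\times\Gamma$, hence a second countable Lie group. Its projection to $L$ is a continuous bijective homomorphism, hence an isomorphism of Lie groups.
\end{proof}

So the Lie group structure is unique, and an inclusion of Lie subgroups is the inclusion of an integral subgroup. Moreover, an element of $\AU(\cH)$ which normalizes a Lie subgroup acts on it by an analytic automorphism.

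\begin{proposition}\label{prop:key}
Let $\Gamma$ be generated by unitary one-parameter groups $u_1,\dots,u_m$. Let $A\subseteq\Stand(\cH)$ be a finite set such that
\begin{itemize}
\item[(i)] the orbits $\Gamma V$, $V\in A$, are finite dimensional, and
\item[(ii)] every element of $\Gamma$ fixing $A$ pointwise commutes with $u_1,\dots,u_m$.
\end{itemize}
Then $\Gamma$ is a Lie subgroup.
\end{proposition}

\begin{proof}
Give $\Gamma$ the strong topology. The pointwise stabilizer $Z$ of $A$ is closed, and it is central by (ii). So $Q:=\Gamma/Z$ is a Hausdorff topological group, and
\[ Q\to\prod_{V\in A}\Gamma V,\qquad gZ\mapsto(gV)_{V\in A}\]
is continuous and injective. By (i), the compact subsets of $Q$ have bounded dimension.

Now refine the topology of $Q$ by taking the arc components of open sets as a basis. This gives a locally arcwise connected group topology with the same paths \cite[\S3]{GP57}. A compact set for the new topology is compact for the old one, and both topologies agree on it. The Gleason--Palais Theorem \cite[Thm.~7.2]{GP57} states that a locally arcwise connected topological group whose compact metrizable subspaces have bounded dimension is a Lie group. Thus $Q$ is a Lie group.

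We have $u_j(t)Z=\exp(tx_j)$ for certain $x_j$ in its Lie algebra $\fq$. As these one-parameter groups generate $Q$, the group $Q$ is connected and the $x_j$ generate $\fq$. Lemma~\ref{lem:lift} now shows that $\Gamma$ is the range of a unitary representation of a connected Lie group.
\end{proof}

\begin{theorem}\label{thm:fin}
Let $V_1,\dots,V_m\in\Stand(\cH)$ and let $\Gamma$ be the group generated by their modular groups. The following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ is a Lie subgroup of $\U(\cH)$.
\item[(b)] The orbits $\Gamma V_1,\dots,\Gamma V_m$ are finite dimensional.
\item[(c)] The $V_j$ lie in a finite dimensional set $X\subseteq\Stand(\cH)$ with $\Delta_W^{it}X=X$ for all $W\in X$, $t\in\R$.
\end{itemize}
In particular, the modular groups of any finitely many points of a finite dimensional dilation subspace generate a Lie group.
\end{theorem}

\begin{proof}
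If (a) holds, each orbit is a continuous injective image of a homogeneous manifold, which gives (b). If (b) holds, then $X:=\bigcup_j\Gamma V_j$ satisfies (c), because the modular group of $gV_j$ is $g\Delta_{V_j}^{it}g^{-1}$. If (c) holds, then $\Gamma V_j\subseteq X$. By \eqref{eq:stab}, Proposition~\ref{prop:key} applies with $A=\{V_1,\dots,V_m\}$.
\end{proof}

\begin{remark}
Let $(\cM_\lambda)$ be von Neumann algebras with a common cyclic separating vector, parametrized by a second countable manifold, such that $\lambda\mapsto V_{\cM_\lambda}$ is continuous and injective. If each modular group permutes the algebras, then any finitely many of these groups generate a Lie group. No spacetime, and no action on one, is needed for this conclusion.
\end{remark}

\subsection{Geodesically connected subspaces}

For a dilation subspace $X$, let $\cT(X)$ consist of the modular groups of the points of $X$ and the translation groups of the geodesics in $X$. All these groups preserve $X$. We call $X$ {\it geodesically connected} if the group $\Gamma_X$ which they generate is transitive on $X$. This holds whenever any two points can be joined by a finite chain of geodesics and orbits of modular groups.

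\begin{theorem}\label{thm:bgl}
Let $X$ be a geodesically connected dilation subspace, and let $V\in X$. Then $X$ is finite dimensional if and only if $\Gamma_X$ is a Lie subgroup. In this case $\Gamma_X\rtimes\{\1,J_V\}$ is a graded Lie group containing the ranges of all $\gamma_W$, $W\in X$. The space $X$ is the image of the conjugacy class of $\gamma_V$ under the BGL map of the identical representation of this group.
\end{theorem}

\begin{proof}
An orbit of a Lie subgroup is finite dimensional. Assume, conversely, that $\dim X<\infty$, and put $J:=J_V$.

{\bf Step 1:} Let $F\subseteq\cT(X)$ be finite and $\Gamma_F$ the group it generates. A unitary operator fixing $W$ commutes with the modular group of $W$. A unitary operator fixing $c(0)$, $c(1)$ and $c(\sqrt2)$ commutes with $T_1$ and $T_{\sqrt2}$, hence with the translation group of $c$. So Proposition~\ref{prop:key} applies, and $\Gamma_F$ is a Lie subgroup.

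Conjugation by $J$ permutes $\cT(X)$, since $W\mapsto V\bullet_{-1}W$ is an automorphism of $X$. From now on we only consider finite sets $F$ which contain the modular group of $V$ and are invariant under conjugation by $J$. They form a directed system, and $\gamma_V(\R^\times)$ normalizes each $\Gamma_F$.

{\bf Step 2:} We regard $\Gamma_FV$ as a connected analytic homogeneous space of $\Gamma_F$. Its dimension is at most $\dim X$. Choose $F_0$ for which this dimension is maximal. For $F\supseteq F_0$, the orbit $\Gamma_{F_0}V$ is then open in $\Gamma_FV$. For $r\in\R^\times$, consider the analytic map
\begin{equation}\label{eq:phi}
\phi_r\colon\Gamma_FV\to\Gamma_F,\qquad \phi_r(gV):=\gamma_{gV}(r)\gamma_V(r)^{-1}=g\gamma_V(r)g^{-1}\gamma_V(r)^{-1}.
\end{equation}
It maps $\Gamma_{F_0}V$ smoothly into $\Gamma_{F_0}$. On this open set, the analytic $1$-form $\phi_r^{-1}d\phi_r$ therefore has values in the Lie algebra of $\Gamma_{F_0}$. By analyticity it does so everywhere. Since $\phi_r(V)=\1$, the whole range of $\phi_r$ lies in $\Gamma_{F_0}$.

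{\bf Step 3:} The orbits $\Gamma_FV$ exhaust $X$. So $\gamma_W(r)\in\Gamma_{F_0}\gamma_V(r)$ for all $W\in X$ and $r\in\R^\times$. Thus $\Gamma_{F_0}$ contains all modular groups of points of $X$ and all products $J_WJ_{W'}$. Hence $\Gamma_X=\Gamma_{F_0}$ is a Lie subgroup. The remaining assertions follow from $X=\Gamma_XV$ and $\gamma_{gV}=g\gamma_Vg^{-1}$.
\end{proof}

\section{Finite presentations of ruled spaces}\label{sec:2}

We now look for finitely many conditions which force modular groups to generate a prescribed Lie group. The adjoint orbit of an Euler element is a ruled space in the sense of \cite[Ch.~VI]{Be00}: through each point pass two affine spaces, on which the dilations act with the factors $r$ and $r^{-1}$. Conditions of Wiesbrock's type produce these two affine spaces. The main task is to control their interaction.

\subsection{Rulings}

\begin{definition}
Let $\eps\in\{\pm1\}$. A {\it ruling of sign $\eps$ at $V$} is a unitary representation $n$ of a finite dimensional real vector space with
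\[ \gamma_V(r)n(x)\gamma_V(r)^{-1}=n(r^\eps x)\qquad(r\in\R^\times).\]
We then write $V_x:=n(x)V$. A pair $(V,W)$ is in {\it modular position of sign $\eps$} if $W=n(1)V$ for some ruling $n\colon\R\to\U(\cH)$ of sign $\eps$ at $V$.
\end{definition}

For a ruling we have
\begin{equation}\label{eq:rul}
\gamma_{V_x}(r)\gamma_V(r)^{-1}=n\big((1-r^\eps)x\big).
\end{equation}
So $n$ is determined by $V$ and the subspaces $V_x$, where $x$ runs through a basis. Every $n(x)$ is a word in their modular data.

Modular position means that $V$ and $W$ lie on a dilation invariant geodesic of type $\eps$ \cite[Prop.~2.11]{Ne17}. It holds for half-sided modular inclusions and for modular intersections \cite[Thms.~3.15, 3.22]{NO17}. The following observation goes back to Wiesbrock \cite{Wi97,Wi98}.

\begin{lemma}\label{lem:rul}
The subspaces $V=V_0,V_1,\dots,V_p$ are pairwise in modular position of sign $\eps$ if and only if there is a ruling $n\colon\R^p\to\U(\cH)$ of sign $\eps$ at $V$ with $V_j=n(e_j)V$.
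\end{lemma}

\begin{proof}
Let $n_j$ and $n_{ij}$ be the rulings of the pairs $(V,V_j)$ and $(V_i,V_j)$. By \eqref{eq:rul}, $n_{ij}(t)=n_j(t)n_i(-t)$. The equation $n_{ij}(s+t)=n_{ij}(s)n_{ij}(t)$ then says that $n_j(t)$ commutes with $n_i(-s)$. So $n(x):=\prod_jn_j(x_j)$ is a ruling. Conversely, for a ruling $n$, the group $n(t(y-x))$ is a ruling at $V_x$ which moves $V_x$ to $V_y$ at $t=1$.
\end{proof}

Pairwise conditions alone do not imply finite dimensionality, even in the configuration which is natural for the Lorentz group in dimension $4$.

\begin{example}
Fix an antiunitary representation of the proper Lorentz group with injective derived representation. Each ordered pair of distinct points of the Riemann sphere determines a boost generator in $\mathfrak{sl}_2(\C)$, hence a standard subspace. Two pairs with the same first point, or with the same second point, give subspaces in modular position.

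Take the pairs formed from the four points $0,1,\infty,\lambda$, and form the direct sum of these configurations over $\lambda=i,2i,3i,\dots$ All modular positions persist. In $\prod_k\mathfrak{sl}_2(\C)$, the Lie algebra generated by the boosts contains a constant $\mathfrak{sl}_2$-triple with nilpositive element $e$, and also the sequence $(ik\,e)_k$. It therefore contains all sequences $((ik)^je)_k$ and is infinite dimensional. By Lemma~\ref{lem:cg}, applied to each summand, the modular groups do not generate a Lie group. The algebraic counterpart of this example is the tetrahedron algebra of \cite{HT07}.
\end{example}

\subsection{The closing relations}

Let $h$ be an Euler element of a finite dimensional real Lie algebra $\g$, and put $\g_j:=\ker(\ad h-j)$. We assume that
\begin{equation}\label{eq:gen}
\g_0=[\g_1,\g_{-1}]+\R h,
\end{equation}
which means that the conjugates of $h$ generate $\g$. Fix bases $\cB_\pm$ of $\g_{\pm1}$ and put $\cB:=\cB_+\cup\cB_-$.

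Central operators commuting with all modular data act trivially on our subspaces, so we pass to a central extension. Let $\hat\g$ be the Lie algebra generated by $h$ and the vector spaces $\g_{\pm1}$, with the following relations for $x\in\g_1$, $y\in\g_{-1}$ and $z,z'\in\g_{\pm1}$:
\begin{equation}\label{eq:hat}
[h,z]=\pm z,\qquad[z,z']=0,\qquad[[x,y],z]=[[x,y],z]_\g.
\end{equation}
Here the last bracket is computed in $\g$. By the Jacobi identity, $\hat\g$ is spanned by $h$, $\g_{\pm1}$ and the brackets $[x,y]$, so it is finite dimensional. The kernel of $\hat\g\to\g$ lies in degree $0$ and is central.

Let $\hat G$ be the simply connected group with Lie algebra $\hat\g$. Let $\tau$ be its involution integrating $e^{\pi i\ad h}$, and put $\hat G_\tau:=\hat G\rtimes\{1,\tau\}$. Define $\gamma\colon\R^\times\to\hat G_\tau$ by $\gamma(e^t)=\exp th$ and $\gamma(-1)=\tau$.

Let $Q$ be the group of inner automorphisms of $\g$ and $Q_0$ the integral subgroup with Lie algebra $\ad\g_0$. We abbreviate $\eta(z):=e^{\ad z}$. The map
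\[ \g_1\times Q_0\times\g_{-1}\to Q,\qquad(x,m,y)\mapsto\eta(x)m\eta(y)\]
is a local diffeomorphism. It is injective, as one sees from $\eta(x)h=h-x$ and $\eta(y)h=h+y$. Its range is called the {\it big cell}. Let $D$ be the open set of all $(x,y)\in\g_1\times\g_{-1}$ for which $\eta(y)\eta(x)$ lies in the big cell. On $D$ we obtain analytic maps by
\[ \eta(y)\eta(x)=\eta(x^y)\,b(x,y)\,\eta(y^x),\qquad x^y\in\g_1,\quad b(x,y)\in Q_0,\quad y^x\in\g_{-1}.\]
The component $D_0$ of $(0,0)$ in $D$ contains all pairs $(x,0)$ and $(0,y)$. From $\eta(y)\eta(tx)=\eta(t\,\eta(y)x)\eta(y)$ we get
\[ \frac{d}{dt}\Big|_{t=0}b(tx,y)=\ad[y,x].\]
In view of \eqref{eq:gen} and the Inverse Function Theorem, this implies:
\begin{equation}\label{eq:bgen}
\text{$Q_0$ is generated by $\eta(\R h)$ and $b(N)$, for every neighborhood $N\subseteq D$ of $(0,0)$.}
\end{equation}

Suppose now that we are given two rulings at $V$, one on $\g_1$ of sign $+1$ and one on $\g_{-1}$ of sign $-1$. We denote both by $n$ and put
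\[ B(x,y):=n(-x^y)\,n(y)\,n(x)\,n(-y^x)\qquad\text{for }(x,y)\in D.\]

\begin{theorem}\label{thm:pres}
There is a finite set $F\subseteq D_0$, depending only on $\g$, $h$ and $\cB$, such that the following are equivalent for all standard subspaces $V$ and $(V_z)_{z\in\cB}$.
\begin{itemize}
\item[(a)] There is an antiunitary representation $U$ of $\hat G_\tau$ with $U\circ\gamma=\gamma_V$ and $V_z=U(\exp z)V$ for $z\in\cB$.
\item[(b)] For each sign, the subspaces $V$ and $(V_z)_{z\in\cB_\pm}$ are pairwise in modular position of sign $\pm1$, and the resulting rulings satisfy
\begin{equation}\label{eq:close}
B(x,y)V_z=V_{b(x,y)z}\qquad\text{for }(x,y)\in F,\ z\in\cB\cup\{0\}.
\end{equation}
\end{itemize}
The representation $U$ is unique. If $G$ is a connected Lie group with Lie algebra $\g$ on which $\tau$ is defined, then $U$ factors through $G_\tau$ if and only if finitely many fixed words in the modular data equal $\1$.
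\end{theorem}

By \eqref{eq:rul}, both sides of \eqref{eq:close} arise from the given subspaces by finitely many operations $\bullet_r$. So the theorem provides a finite presentation, for morphisms into $\Stand(\cH)$, of the ruled space attached to $h$. The set $F$ is constructed in Subsection~\ref{ssec:proof}.

\subsection{Good pairs}

We fix two rulings at $V$ as above. Let $\Gamma$ be the group generated by their ranges and the modular group of $V$. We say that $u\in\Gamma$ {\it implements} $m\in Q_0$ if $u$ commutes with the modular group of $V$ and
\[ u\,n(z)\,u^{-1}=n(mz)\qquad\text{for all }z\in\g_1\cup\g_{-1}.\]
The implemented elements form a subgroup $H\subseteq Q_0$ containing $\eta(\R h)$. We call $(x,y)\in D$ {\it good} if $B(x,y)$ implements $b(x,y)$, and we write $\cR$ for the set of good pairs.

\begin{lemma}\label{lem:good}
The set $\cR$ is closed in $D$ and contains all pairs $(x,0)$ and $(0,y)$. It is invariant under $(x,y)\mapsto(-x,-y)$ and under the closure of $H$ in $Q_0$. For $(x,y)\in\cR$ we have:
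\begin{itemize}
\item[(i)] $(-x,y^x)\in\cR$.
\item[(ii)] If $(x',y^x)\in\cR$, then $(x+x',y)\in\cR$.
\item[(iii)] If $(x^y,y')\in\cR$, then $(x,y+y')\in\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
Closedness follows from the strong continuity of $n$. A pair $(x,y)$ is good if and only if there are identities
\begin{equation}\label{eq:two}
n(y)n(x)=n(x_1)\,u\,n(y_1)\qquad\text{and}\qquad\eta(y)\eta(x)=\eta(x_1)\,m\,\eta(y_1),
\end{equation}
where $x_1\in\g_1$, $y_1\in\g_{-1}$, and $u$ implements $m$. Conjugating them by an implementer and the element it implements gives the invariance under $H$, hence under its closure. Conjugating them by $J_V$ and $e^{\pi i\ad h}$ gives the invariance under the change of sign.

For (i), rewrite \eqref{eq:two} as $n(y_1)n(-x)=n(-m^{-1}x_1)u^{-1}n(y)$. For (ii), let $n(y_1)n(x')=n(x_2)u'n(y_2)$. Then
\[ n(y)n(x+x')=n(x_1)\,u\,n(x_2)\,u'\,n(y_2)=n(x_1+mx_2)\,uu'\,n(y_2).\]
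The same computations are valid in $Q$. The proof of (iii) is symmetric.
\end{proof}

\begin{proposition}\label{prop:int}
Suppose that $H$ is dense in $Q_0$. Suppose further that $\g_{-1}$ has a basis $y_1,\dots,y_q$ such that $(x,y_j)$ is good for all $j$ and all $x$ near $0$. Then there is an antiunitary representation $U$ of $\hat G_\tau$ with $U\circ\gamma=\gamma_V$ and $U(\exp z)=n(z)$ for $z\in\g_{\pm1}$.
\end{proposition}

\begin{proof}
{\bf Step 1:} By Lemma~\ref{lem:good}, $\cR$ is invariant under $(x,y)\mapsto(t^{-1}x,ty)$ for $t\in\R^\times$. So $(x,ty_j)$ is good for $|t|\leq1$ and all $x$ in a fixed $0$-neighborhood. Now $x^y\to0$ as $(x,y)\to(0,0)$. Applying Lemma~\ref{lem:good}(iii) repeatedly, we see that $(x,\sum_jt_jy_j)$ is good for small $x$ and small $t_j$. Thus $\cR$ is a neighborhood of $(0,0)$, and \eqref{eq:bgen} gives $H=Q_0$.

{\bf Step 2:} The implementers of the identity form a central subgroup $Z$ of $\Gamma$. The implementers of $m$ form a coset $\rho(m)\in\Gamma/Z$, and $\rho$ is a homomorphism. On the big cell we define
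\[ \Phi\big(\eta(x)m\eta(y)\big):=n(x)\rho(m)n(y)\in\Gamma/Z.\]
By Step~1, $\Phi(g_1g_2)=\Phi(g_1)\Phi(g_2)$ for $g_1,g_2$ near the identity. By the Monodromy Principle \cite[Ch.~II, \S VII]{Ch46}, the germ of $\Phi$ extends to a homomorphism on the simply connected covering group of $Q$.

Hence Lemma~\ref{lem:lift} applies to the generators $\ad h$ and $\ad z$, $z\in\cB$, of $\ad\g$, with the one-parameter groups $\gamma_V(e^t)$ and $n(tz)$. It yields a central extension $\fl\to\ad\g$, generated by lifts $\hat h$ and $\hat z$, and a unitary representation of the corresponding group with range $\Gamma$. In particular, $\Gamma$ is a Lie subgroup. Let $\pi$ be the derived homomorphism from $\fl$ to the Lie algebra of $\Gamma$.

{\bf Step 3:} Extend $z\mapsto\hat z$ linearly to $\g_1$ and $\g_{-1}$. Since $n$ is a ruling on both spaces, the elements $\pi(\hat h)$ and $\pi(\hat z)$ satisfy the first two relations in \eqref{eq:hat}. For $x\in\g_1$, $y\in\g_{-1}$, $z\in\g_{\pm1}$ and $z'':=[[x,y],z]_\g$, the element
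\[ [[\hat x,\hat y],\hat z]-\widehat{z''}\in\fl\]
maps to $0$ in $\ad\g$, so it is central. Its image under $\pi$ lies in the $\pm1$-eigenspace of $\ad\pi(\hat h)$, and therefore vanishes. This is the third relation.

We thus obtain a homomorphism from $\hat\g$ to the Lie algebra of $\Gamma$. It integrates to $U\colon\hat G\to\Gamma$. The relation $J_VU(g)J_V=U(\tau(g))$ holds on the generating one-parameter groups, so we may put $U(\tau):=J_V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pres}}\label{ssec:proof}

We use the fact that every connected Lie group has a finitely generated dense subgroup. For a basis $(a_j)$ of its Lie algebra, the elements $\exp a_j$ and $\exp\sqrt2a_j$ generate one.

{\bf Step 1:} (The set $F$) Let $P:=\eta(\g_1)Q_0$, with Lie algebra $\fp=\ad(\g_1+\g_0)$. For $y\in\g_{-1}$, let $S_y\subseteq Q$ be the integral subgroup with Lie algebra $\fp\cap\Ad(\eta(-y))\fp$. Write $p\in S_y$ as $p=\eta(x_p)m_p$. Since $\eta(y)p\in P\eta(y)$, we have
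\begin{equation}\label{eq:sy}
(x_p,y)\in D\qquad\text{and}\qquad y^{x_p}=m_py.
\end{equation}
As $S_y$ is connected, $(x_p,y)\in D_0$.

For $x\in\g_1$, the component of $\eta(y)(x+\frac12[x,y])$ in $\g_{-1}$ vanishes. So $\ad(x+\frac12[x,y])$ lies in the Lie algebra of $S_y$. Therefore $p\mapsto x_p$ is a submersion at the identity, and its range is a $0$-neighborhood in $\g_1$.

We choose a finite set $F\subseteq D_0$ with the following two properties.
\begin{itemize}
\item[(F1)] $b(F)$ and $\eta(\R h)$ generate a dense subgroup of $Q_0$.
\item[(F2)] For each $y\in\cB_-$, the elements $p\in S_y$ with $(x_p,y)\in F$ generate a dense subgroup of $S_y$.
\end{itemize}
For (F1), use \eqref{eq:bgen} to express finitely many generators of a dense subgroup of $Q_0$.

{\bf Step 2:} ((b) implies (a)) Lemma~\ref{lem:rul} provides the two rulings. For $z=0$, equation \eqref{eq:close} says that $B(x,y)$ commutes with $\gamma_V$. For $z\in\cB$ it then gives, by \eqref{eq:rul},
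\[ B(x,y)\,n(tz)\,B(x,y)^{-1}=n(t\,b(x,y)z).\]
So $F\subseteq\cR$. By (F1), $H$ is dense in $Q_0$, and hence $\cR$ is $Q_0$-invariant.

Fix $y\in\cB_-$. We claim that the closed set
\[ S:=\{p\in S_y:(x_p,y)\in\cR\}\]
is a subgroup. Let $p,p'\in S$. By invariance and \eqref{eq:sy}, the pair $(m_px_{p'},y^{x_p})=(m_px_{p'},m_py)$ is good. Since $x_{pp'}=x_p+m_px_{p'}$, Lemma~\ref{lem:good}(ii) gives $pp'\in S$. By Lemma~\ref{lem:good}(i), the pair $(-x_p,m_py)$ is good. So is $(-m_p^{-1}x_p,y)=(x_{p^{-1}},y)$, and thus $p^{-1}\in S$.

Now (F2) implies $S=S_y$. By Step~1, $(x,y)$ is good for all $x$ near $0$, and Proposition~\ref{prop:int} yields (a).

{\bf Step 3:} ((a) implies (b)) The maps $n(z):=U(\exp z)$ are rulings, and $B=U\circ\beta$ for
\[ \beta\colon D_0\to\hat G,\qquad\beta(x,y):=\exp(-x^y)\exp(y)\exp(x)\exp(-y^x).\]
This map lifts $b$, so its logarithmic derivative has values in $\hat\g_0$. As $\beta(0,0)$ is the identity, $\beta$ has values in the group generated by $\exp\hat\g_0$. This group commutes with $\gamma$, and $\beta(x,y)$ acts on $\g_{\pm1}$ by $b(x,y)$. This proves \eqref{eq:close}.

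{\bf Step 4:} The group $\hat G_\tau$ is generated by $\gamma(\R^\times)$ and the groups $\exp(\R z)$, $z\in\cB$. By \eqref{eq:rul}, each $U(g)$ is therefore a word in the modular data which depends only on $g$. In particular, $U$ is unique. The kernel of $\hat G\to G$ has the finitely generated component group $\pi_1(G)$, so it has a finitely generated dense subgroup. The words representing its generators equal $\1$ if and only if $U$ factors through $G_\tau$.\qed

\section{Weyl relations and spacetime symmetries}\label{sec:3}

For the symmetry groups of spacetimes, a Weyl element exchanges the two rulings. This reduces the number of subspaces and leads to a short list of relations.

\subsection{Euler elements in $\mathfrak{sl}_2$-triples}

We keep the notation of Section~\ref{sec:2}, and assume that $[e,f]=2h$ for some $e\in\g_1$ and $f\in\g_{-1}$. The representation theory of $\mathfrak{sl}_2$ gives $[\g_0,e]=\g_1$ and $[\g_0,f]=\g_{-1}$. So the orbits $\cC:=Q_0e$ and $Q_0f$ are open. For $u=me\in\cC$, the element $u^*:=mf$ is the unique element of $\g_{-1}$ with $[u,u^*]=2h$. The Weyl element
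\[ w_u:=\eta(u)\eta(-u^*)\eta(u)\]
is an involution. It maps $h$ to $-h$ and exchanges $\g_1$ and $\g_{-1}$. We have $w_{mu}=mw_um^{-1}$, and $w_uw_v\in Q_0$ for $u,v\in\cC$.

\begin{definition}
A finite set $F\subseteq\cC$ containing $e$ is called {\it generating} if $\eta(\R h)$ and the products $w_uw_v$, $u,v\in F$, generate a dense subgroup of $Q_0$.
\end{definition}

The definition of $w_v$ yields $\eta(-v)=w_v^{-1}\eta(v)\eta(-v^*)$ and $\eta(-f)=\eta(-e)w_e\eta(-e)$. Combining these, we obtain for $v\in\cC$
\begin{equation}\label{eq:hua}
\eta(-f)\eta(e-v)=\eta(-e+w_ew_v^{-1}v)\;w_ew_v^{-1}\;\eta(-v^*).
\end{equation}
In particular, $b(e-v,-f)=w_ew_v$. It follows that generating sets exist. Indeed, the normal subgroup of $Q_0$ generated by all $w_uw_v$ contains curves with the tangent vectors $\ad[mf,x]$, where $m\in Q_0$ and $x\in\g_1$. These vectors span $\ad\g_0$, so that this subgroup is all of $Q_0$.

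We consider tuples $\big(V,(V_x)_{x\in\cB_+},W\big)$ of standard subspaces with the following properties.
\begin{itemize}
\item[(W1)] The subspaces $V$ and $(V_x)_{x\in\cB_+}$ are pairwise in modular position of sign $+1$. The pair $(V,W)$ is in modular position of sign $-1$.
\end{itemize}
Let $n\colon\g_1\to\U(\cH)$ and $\nu\colon\R\to\U(\cH)$ be the corresponding rulings. For $y\in\g_{-1}$ and $u\in\cC$, put
\[ \mu:=n(e)\nu(-1)n(e),\qquad n(y):=\mu\,n(w_ey)\,\mu^{-1},\qquad\mu_u:=n(u)n(-u^*)n(u).\]
\begin{itemize}
\item[(W2)] $n(tf)=\nu(t)$ for $t\in\R$.
\item[(W3)] For $u\in F$, $z\in\cB$ and $t\in\R$,
\[ \mu_u\Delta_V^{it}\mu_u^{-1}=\Delta_V^{-it}\qquad\text{and}\qquad\mu_un(tz)\mu_u^{-1}=n(t\,w_uz).\]
\end{itemize}
An identity between one-parameter groups can be tested at $t=1$ and $t=\sqrt2$. So (W2) and (W3) amount to finitely many equations between words in the modular data.

\begin{theorem}\label{thm:weyl}
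Assume in addition that $H^2(\g,\R)=\{0\}$. Let $G$ be the simply connected group with Lie algebra $\g$, and let $F$ be a generating set. Then the assignment
\[ \gamma_V=U\circ\gamma,\qquad V_x=U(\exp x)V,\qquad W=U(\exp f)V\]
is a bijection from the antiunitary representations $U$ of $G_\tau$ on $\cH$ onto the tuples satisfying {\rm(W1)--(W3)}.
\end{theorem}

\begin{proof}
A representation yields such a tuple, and it is determined by the tuple because of \eqref{eq:rul}. Conversely, assume (W1)--(W3).

By (W2) we have $\mu_e=\mu$. As $\mu$ inverts the modular group of $V$, the map $n$ on $\g_{-1}$ satisfies the condition for a ruling of sign $-1$ for all $r>0$. Further,
\[ J_V\mu J_V=n(-e)\nu(1)n(-e)=\mu^{-1}.\]
With (W3) we get $J_Vn(y)J_V=\mu^{-1}n(-w_ey)\mu=n(-y)$. So $n$ is a ruling on $\g_{-1}$.

Let $\cC'$ be the closed set of all $u\in\cC$ for which the identities in (W3) hold. For $u,v\in\cC'$, the operator $\mu_u\mu_v^{-1}$ implements $w_uw_v$. Since $F$ is generating, $H$ is dense in $Q_0$. An implementer of $m$ conjugates $\mu_u$ into $\mu_{mu}$. So $\cC'$ is invariant under $H$, hence under $Q_0$, and therefore $\cC'=\cC$.

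The computation leading to \eqref{eq:hua} now applies to the operators and gives
\[ n(-f)n(e-v)=n(-e+w_ew_v^{-1}v)\;\mu_e\mu_v^{-1}\;n(-v^*).\]
Hence $(x,-f)$ is good for all $x$ in the $0$-neighborhood $e-\cC$. The set $\cR$ is $Q_0$-invariant, and the open set $-Q_0f$ contains a basis of $\g_{-1}$. So Proposition~\ref{prop:int} provides a representation $U$ of $\hat G_\tau$.

The element $\zeta:=2h-[e,f]$ of $\hat\g$ is central, and $\exp(e)\exp(-f)\exp(e)$ maps $h$ to $-h+\zeta$. Since $\mu$ inverts the modular group, $U$ is trivial on $\exp(\R\zeta)$. The quotient $\hat\g/\R\zeta$ is a perfect central extension of $\g$. It equals $\g$ because $H^2(\g,\R)=\{0\}$. Thus $U$ factors through $G_\tau$.
\end{proof}

The theorem applies in particular to the de Sitter algebra $\mathfrak{so}_{1,d}(\R)$, where it requires $d+1$ subspaces. For the conformal algebra of a euclidean Jordan algebra $E$, it requires $\dim E+2$ subspaces.

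\subsection{The Poincar\'e group}

Let $Q$ be the connected Poincar\'e group of Minkowski space of dimension $d\geq3$. Its Lie algebra $\g$ has trivial center, and $H^2(\g,\R)=\{0\}$ \cite[\S6]{Ba54}. Let $h$ generate the boosts of the wedge $W_R=\{x_1>|x_0|\}$.

The space $\g_1$ has a basis $\cB_+$ consisting of the translation $\ell=(1,1,0,\dots,0)$ and $d-2$ null rotations fixing $\ell$. The group $Q_0$ is the stabilizer of $W_R$. It is the product of the boosts and the connected motion group of the edge $\{x_0=x_1=0\}\cong\R^{d-2}$. We choose $e$ and $f$ such that $w_e$ is the rotation by $\pi$ in the $(x_1,x_2)$-plane.

Conjugating by $Q_0$, we find for every affine hyperplane of the edge an element $u\in\cC$ such that $w_u$ reverses $x_1$ and reflects the edge in this hyperplane. Let $F\ni e$ consist of such elements for the $2d-3$ hyperplanes
\begin{gather*}
x_j=0\quad(2\leq j\leq d-1),\qquad x_2=1,\qquad x_2=\sqrt2,\\
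3x_j+4x_{j+1}=0\quad(2\leq j\leq d-2).
\end{gather*}
The products $w_uw_v$ include the translations by $2$ and $2\sqrt2$ along the $x_2$-axis. They also include a rotation of infinite order in each $(x_j,x_{j+1})$-plane. So $F$ is generating.

A {\it wedge net} is a family of von Neumann algebras $\cA(gW_R)$, $g\in Q$, with a common cyclic separating vector $\Omega$, together with an antiunitary representation $U$ of $Q_\tau$ fixing $\Omega$. We require isotony and covariance. We also require that complementary wedges carry commutants, and the Bisognano--Wichmann property $U\circ\gamma=\gamma_V$ for $V=V_{\cA(W_R)}$. Positivity of the energy then follows from \cite[Thm.~3.3]{Ne17} and Lorentz covariance.

\begin{cor}\label{cor:poin}
Wedge nets in dimension $d\geq3$ are in bijection with the $(d+1)$-tuples $\big(\cM,(\cM_x)_{x\in\cB_+},\cN\big)$ of von Neumann algebras with a common cyclic separating vector which satisfy the following conditions.
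\begin{itemize}
\item[(i)] Their standard subspaces satisfy {\rm(W1)--(W3)}, and $\cM_x=n(x)\cM n(x)^{-1}$, $\cN=\nu(1)\cM\nu(1)^{-1}$.
\item[(ii)] $\cM_\ell\subseteq\cM$.
\item[(iii)] $\mu_u\cM\mu_u^{-1}=\cM'$ for $u\in F$.
\end{itemize}
\end{cor}

\begin{proof}
Given a net, we take the algebras of the wedges $W_R$, $\exp(x)W_R$ and $\exp(f)W_R$. They satisfy (i)--(iii), because each $w_u$ maps $W_R$ onto its causal complement. They determine $U$, hence the net.

Conversely, Theorem~\ref{thm:weyl} yields a representation $U$ of the simply connected covering group of $Q$, extended by $\tau$. It fixes $\Omega$ because all modular data do. By (iii), $\mu V=V'$, so $\mu$ commutes with $J_V$. As $J_V\mu J_V=\mu^{-1}$, we get $\mu^2=\1$. Now $\mu^2$ represents the rotation by $2\pi$, which generates $\pi_1(Q)$. So $U$ factors through $Q_\tau$.

By (iii), the operators $U(w_uw_v)$, $u,v\in F$, normalize $\cM$, and so do the boosts. The normalizer of $\cM$ is strongly closed in $\U(\cH)$, so it contains $U(Q_0)$. Thus
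\[ \cA(gW_R):=U(g)\cM U(g)^{-1}\]
is well defined and $Q$-covariant. Duality follows from (iii), and covariance under $\tau$ follows from $J_V\cM J_V=\cM'$.

By (ii) and boost invariance, the translations by $\R_+\ell$ map $\cM$ into itself. Conjugating by $\mu$ and taking commutants gives the same for the translations by $\R_+(-1,1,0,\dots,0)$. These two rays and $Q_0$ generate the semigroup $\{g\in Q:gW_R\subseteq W_R\}$. This proves isotony.
\end{proof}

\section{The order on finite dimensional subspaces}\label{sec:4}

We now explain why Euler elements are the relevant case, and we identify the subspaces on which the inclusion order has interior points.

Let $X$ be a finite dimensional geodesically connected dilation subspace with more than one point, and let $V\in X$. By Theorem~\ref{thm:bgl}, $\Gamma:=\Gamma_X$ is a Lie group. We give $X=\Gamma V$ the topology of a homogeneous manifold. Let $\g$ be the Lie algebra of $\Gamma$ and define $h\in\g$ by $\exp(th)=\gamma_V(e^t)$. The elements $x\in\g$ for which the unitary group $\exp(tx)$ has a non-negative generator form a pointed closed convex invariant cone $C$. We use two known results.

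\begin{itemize}
\item \cite[Thm.~3.1]{MN24}: If $\bigcap_{g\in N}gV$ is cyclic for some identity neighborhood $N\subseteq\Gamma$, then $h$ is central or an Euler element, and $J_V$ acts on $\g$ by $e^{\pi i\ad h}$.
\item \cite[Thm.~3.4]{Ne22}: If $h$ is an Euler element and $J_V$ acts in this way, then
\begin{equation}\label{eq:sv}
S_V:=\{g\in\Gamma:gV\subseteq V\}=\exp(C_+)\,\Gamma_V\exp(C_-),
\end{equation}
where $C_\pm=\pm C\cap\g_{\pm1}$ and $\Gamma_V$ is the stabilizer of $V$.
\end{itemize}

\begin{theorem}\label{thm:order}
If some non-empty open subset of $X$ has a lower bound in $\Stand(\cH)$, then $h$ is an Euler element satisfying \eqref{eq:gen}. So $X$ arises from a configuration as in Theorem~\ref{thm:pres}. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] The inclusion relation has an interior point in $X\times X$, and $\Delta_W=\Delta_V^{-1}$ for some $W\in X$.
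\item[(b)] $\g$ is the conformal Lie algebra of a euclidean Jordan algebra $E\cong\g_1$, the element $h$ generates the scalar multiplications, $J_V$ acts on $\g$ by $e^{\pi i\ad h}$, and $C_+$ is the cone of squares.
\end{itemize}
In this case $X$ is a covering of the symmetric space $\Ad(\Gamma)h$.
\end{theorem}

\begin{proof}
A lower bound for an open set yields an identity neighborhood $N$ for which $\bigcap_{g\in N}gV$ is cyclic. If $h$ were central, $\Gamma$ would commute with $\gamma_V$, and $X$ would be a point. So $h$ is an Euler element. Consider the ideal
\[ \fn:=\g_1+[\g_1,\g_{-1}]+\g_{-1}.\]
It contains the range of $\1-\Ad\gamma_V(r)$ for every $r\in\R^\times$. So the maps $\phi_r$ of \eqref{eq:phi} have values in the integral subgroup of $\fn$. Their values and $\exp(\R h)$ generate $\Gamma$. Hence $\g=\fn+\R h$, which is \eqref{eq:gen}.

Assume (a). Then $S_V$ has an interior point $g_0$, and $g_0V$ is a lower bound for a neighborhood of $V$. So the first part applies. The Lie algebra of $\Gamma_V$ is $\g_0$, and \eqref{eq:sv} shows that $C_\pm$ spans $\g_{\pm1}$. Writing $W=gV$, we have $\Ad(g)h=-h$, and therefore $h\in[\g,\g]=\fn$. Thus $\g$ is perfect and is generated by $\g_{\pm1}$.

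Let $\fz\subseteq\g_0$ be the center of $\g$, and let $\fb$ be an ideal with $[\fb,\fb]\subseteq\fz$. For $x\in\fb\cap\g_{\pm1}$ and $c\in C\cap\g_{\mp1}$, we have $[x,[x,c]]\in\fz\cap\g_{\pm1}=\{0\}$. Hence
\[ c+t[x,c]=e^{t\ad x}c\in C\qquad\text{for all }t\in\R,\]
so that $[x,c]=0$. It follows that $x$ commutes with $\g_1$ and $\g_{-1}$, hence with $h$, and so $x=0$. Therefore $\fb\subseteq\g_0$. Then $[\fb,\g_{\pm1}]\subseteq\fb\cap\g_{\pm1}=\{0\}$, and $\fb$ is central. This shows that $\g/\fz$ is semisimple. As $\g$ is perfect, it is semisimple as well.

Let $\fs$ be a simple ideal and $h_\fs$ the component of $h$ in $\fs$. For $c\in C_+$, the elements $e^{-t}e^{t\ad h_\fs}c\in C_+$ converge, as $t\to\infty$, to the component of $c$ in $\fs$. So $C\cap\fs$ is a non-zero pointed invariant cone, and $\fs$ is hermitian. A hermitian simple Lie algebra with an Euler element is of tube type \cite[Prop.~3.11]{MN21}. It is then the conformal algebra of a simple euclidean Jordan algebra, graded by the scalar multiplications \cite[Ch.~X]{FK94}. By \cite[Rem.~3.12]{Ne17}, $C_+\cap\fs$ is the cone of squares or its negative. Choosing the signs of the Jordan products accordingly gives (b).

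Assume (b). A Weyl element $w\in\Gamma$ maps $h$ to $-h$ and $C_+$ to $-C_-$. So $W:=wV$ satisfies $\Delta_W=\Delta_V^{-1}$, and $S_V$ has interior points by \eqref{eq:sv}. This gives (a). The last assertion holds because $\Gamma_V$ is open in the centralizer of $h$.
\end{proof}

\section{Open problems}

\begin{prob}
Let $X\subseteq\Stand(\cH)$ be a connected topological manifold which is closed under $\bullet_{-1}$. Assume that every point is an isolated fixed point of its reflection. Do the conjugations $J_V$, $V\in X$, generate a Lie group? The proof of Theorem~\ref{thm:bgl} needs one-parameter groups to start from, so the question is whether $X$ contains enough geodesics.
\end{prob}

\begin{prob}
We have not tried to minimize the sets $F$. For the Lorentz group, is it enough to impose (W3) for an orthonormal basis of $\g_1$? The corresponding Weyl elements generate only a finite group, so our density argument does not apply.
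\end{prob}

\appendix

\section{Lifting through a central subgroup}

The following lemma lets us pass from $\Gamma/Z$ back to $\Gamma$, although $Z$ need not consist of scalars. It combines Bargmann's theory of projective representations \cite{Ba54} with a disintegration over $Z$.

\begin{lemma}\label{lem:lift}
Let $\tilde Q$ be a simply connected Lie group whose Lie algebra $\fq$ is generated by $x_1,\dots,x_m$. Let $\Gamma$ be generated by unitary one-parameter groups $u_1,\dots,u_m$ on $\cH$. Suppose that there are a central subgroup $Z\subseteq\Gamma$ and a homomorphism of abstract groups $\Phi\colon\tilde Q\to\Gamma/Z$ with $\Phi(\exp tx_j)=u_j(t)Z$.

Then there is a finite dimensional central extension $\fl\to\fq$, generated by lifts $\hat x_j$ of the $x_j$, whose simply connected group $L$ has a unitary representation $U$ with $U(\exp t\hat x_j)=u_j(t)$.
\end{lemma}

\begin{proof}
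{\bf Step 1:} (The Lie algebra $\fl$) Let $Z^2(\fq)$ be the space of real $2$-cocycles on $\fq$. On
\[ \hat\fq:=\fq\oplus Z^2(\fq)^*\oplus\R^m\]
we define a bracket, with the last two summands central, by $[x,y]:=([x,y]_\fq,\mathrm{ev}_{x,y},0)$ for $x,y\in\fq$. Here $\mathrm{ev}_{x,y}(c)=c(x,y)$. Let $\fl$ be the subalgebra generated by the elements $\hat x_j:=(x_j,0,e_j)$.

{\bf Step 2:} (A local section) The conjugates of the $x_j$ span $\fq$. Choose a basis $y_1,\dots,y_k$ among them, and write each conjugating element as a word in the groups $\exp(\R x_j)$. Conjugating the corresponding $u_j$ by the same words in $u_1,\dots,u_m$, we obtain one-parameter groups $v_i$ with $v_i(t)\in\Phi(\exp ty_i)$. Near the identity of $\tilde Q$ we put
\[ \sigma\big(\exp(t_1y_1)\cdots\exp(t_ky_k)\big):=v_1(t_1)\cdots v_k(t_k).\]
For $a,a'$ near the identity and small $t$, the operators
\begin{equation}\label{eq:defect}
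\sigma(a)\sigma(a')\sigma(aa')^{-1}\qquad\text{and}\qquad u_j(t)\sigma(\exp tx_j)^{-1}
\end{equation}
lie in $Z$.

{\bf Step 3:} (Disintegration) Write $\cH=\int^\oplus\cH_\omega\,d\omega$, so that the abelian von Neumann algebra generated by $Z$ consists of the diagonal operators. The $u_j$ commute with this algebra. They therefore decompose into strongly continuous one-parameter groups $u_j^\omega$ \cite[\S18.7]{Di77}. Define $\sigma^\omega$ by the same words as $\sigma$.

For almost all $\omega$, the components of the operators \eqref{eq:defect} are scalar for a countable dense set of parameters. By continuity they are then scalar for all parameters. For such $\omega$, the map $\sigma^\omega$ defines a continuous local homomorphism to the projective unitary group. It extends to a continuous projective representation $\pi^\omega$ of $\tilde Q$ with $\pi^\omega(\exp tx_j)=\T u_j^\omega(t)$.

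{\bf Step 4:} (Lifting) The group
\[ Q^\omega:=\{(a,g)\in\tilde Q\times\U(\cH_\omega):g\in\pi^\omega(a)\}\]
is a central extension of $\tilde Q$ by $\T$ with a continuous local section. It is locally euclidean, hence a Lie group \cite{MZ55}. Let $\kappa$ generate the Lie algebra of $\T$, and let $s$ be a linear section from $\fq$ to the Lie algebra of $Q^\omega$. Then
\[ [sx,sy]=s[x,y]+c(x,y)\kappa\]
for some $c\in Z^2(\fq)$. The one-parameter subgroup $(\exp tx_j,u_j^\omega(t))$ has a generator of the form $sx_j+\lambda_j\kappa$. The map
\[ (x,\psi,t)\mapsto sx+\Big(\psi(c)+\sum_jt_j\lambda_j\Big)\kappa\]
is a Lie algebra homomorphism on $\hat\fq$ which sends $\hat x_j$ to this generator. Integrating it on $L$ and projecting to $\U(\cH_\omega)$, we obtain a unitary representation $U^\omega$ with $U^\omega(\exp t\hat x_j)=u_j^\omega(t)$.

Each $g\in L$ is a word in the groups $\exp(\R\hat x_j)$, so $\omega\mapsto U^\omega(g)$ is measurable. Hence $U(g):=\int^\oplus U^\omega(g)\,d\omega$ defines a representation of $L$. It is continuous by dominated convergence, and $U(\exp t\hat x_j)=u_j(t)$.
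\end{proof}

\end{document}
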